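\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Exceptional orthogonal polynomials and the inverse spectral problem for rational potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the potentials that underlie the exceptional Hermite and Laguerre polynomials by their spectrum alone. We prove that if the energy levels of a confining rational potential, on the line or on a half-line, are given by an algebraic function of the quantum number, then the potential is a rational Darboux transform of the harmonic or of the isotonic oscillator. Nothing is assumed about the eigenfunctions, the monodromy, the order of the poles or the rate of growth, and the formula needs to hold only for a set of quantum numbers with divergent harmonic sum. As an application, we show that the harmonic oscillator is determined by its spectrum within the class of rational potentials.
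\end{abstract}

\section{Introduction}

A Darboux transformation changes a potential while leaving all but finitely many of its energy levels in place. When the factorization function is quasi-rational, it takes rational potentials to rational potentials. G\'omez-Ullate, Kamran and Milson \cite{GKM10} showed that the $X_m$ Laguerre polynomials, discovered in \cite{GKM09,Quesne,OS09}, arise in this way from an isospectral transformation of the classical Laguerre operator. Iterating the construction gives the multi-indexed Laguerre families \cite{OS11} and the exceptional Hermite families \cite{GGM14}. The result is a large supply of rational potentials whose spectrum is known in closed form. The aim of this paper is to prove that, among confining potentials on unbounded intervals, there are no others.

Several converse theorems are known, and each of them starts from a hypothesis on the \emph{solutions} of the Schr\"odinger equation. Extending work of Duistermaat and Gr\"unbaum \cite{DG}, Oblomkov \cite{Oblomkov} proved that a rational potential $x^2+O(1)$, all of whose solutions are meromorphic for every energy, has the form
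\begin{equation}\label{eq:hermite}
V(x)=x^2-2\bigl(\log\cW(H_{k_1},\dots,H_{k_r})\bigr)''+\mathrm{const},
\end{equation}
where $\cW$ is the Wronskian and the $H_k$ are Hermite polynomials. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM19} proved that a second-order operator with polynomial eigenfunctions of all but finitely many degrees is a Darboux transform of a classical one. Combot \cite{Combot} classified the rational potentials that are integrable in a differential Galois sense.

In quantum mechanics, however, the first thing one asks of an exactly solvable model is a formula for its \emph{eigenvalues}. In general such a formula says little about the potential. McKean and Trubowitz \cite{MT} showed that the smooth potentials with spectrum $\{1,3,5,\dots\}$ form an infinite-dimensional manifold, and further potentials with equidistant levels, some of them Painlev\'e transcendents, appear in \cite{DEK,VS}. In classical mechanics rationality restores rigidity: Chalykh and Veselov \cite{CV} proved that the harmonic and the isotonic oscillators are the only rational isochronous potentials. Our main result contains the quantum counterpart of their theorem.

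\begin{thm}\label{thm:main}
Let $I$ be the real line or an open half-line. Let $V$ be a real rational function without poles in $I$ that tends to $+\infty$ at the infinite ends of $I$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of a self-adjoint realization of $\cH=-\partial_x^2+V$ in $\mathrm{L}^2(I)$ that is bounded below. Suppose that there are a non-zero polynomial $\cP$ and a set $S$ of positive integers such that
\begin{equation}\label{eq:hyp}
\cP(n,\lambda_n)=0\quad\text{for } n\in S,\qquad \sum_{n\in S}\frac1n=\infty .
\end{equation}
Then, after affine changes of $x$ and $\lambda$, the interval is $\Rset$ or $(0,\infty)$, the potential is even, and $\cH$ is obtained from
\begin{equation}\label{eq:H0}
\cH_0=-\partial_x^2+V_0,\qquad V_0=x^2+\frac{\nu(\nu-1)}{x^2},\qquad 0\le\nu<2,
\end{equation}
by a finite chain of rational Darboux transformations. Moreover:
\begin{enumerate}
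\item[(i)] If $I=\Rset$, then $V$ is an exceptional Hermite potential \eqref{eq:hermite}.
\item[(ii)] If $I=(0,\infty)$, then $\lambda_n-4n$ is constant for large $n$, and the corresponding eigenfunctions are $x^\nu e^{-x^2/2}y_n(x^2)/\xi(x^2)$. Here $\xi$ is a fixed polynomial and the $y_n$ are exceptional Laguerre polynomials of consecutive degrees.
\end{enumerate}
\end{thm}

The potentials in the conclusion are given by an explicit Wronskian formula in Proposition~\ref{prop:G}. Thus trivial monodromy and polynomial eigenfunctions, which are the hypotheses of \cite{Oblomkov} and \cite{GGM19}, are consequences of the spectrum. The theorem is also a transcendence statement. For a potential such as $x^2+gx^4$, $x^2+x^{-4}$ or any rational potential of non-quadratic growth, no algebraic quantization rule is exact, even along the prime quantum numbers. In contrast with \cite{MT}, we also obtain the following.

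\begin{cor}\label{cor:osc}
The only real rational potentials without real poles whose spectrum on the line is $\{1,3,5,\dots\}$ are $V=(x-c)^2$, $c\in\Rset$.
\end{cor}

The paper is arranged as follows. Section~2 collects the asymptotic estimates that we need and a uniqueness lemma of Carlson type. This lemma turns condition \eqref{eq:hyp} into an identity valid for all complex energies. In Section~3 we show that the identity is impossible unless the growth of $V$ is quadratic. Section~4 is the core of the proof. There we show that a single ladder of zeros of a single Stokes multiplier determines all four multipliers up to a rational factor, and we build the Darboux--Crum transformation from that factor. In Section~5 we produce the ladder from the spectrum and complete the proof.

Our viewpoint is that of complex analysis near $x=\infty$. The finite poles of $V$ are never examined, which is why their order is irrelevant. The functional relations between Wronskians of subdominant solutions go back to Sibuya \cite{Sibuya}, and their use in spectral theory to Voros \cite{Voros} and to Dorey and Tateo \cite{DT}. Recovering a transformation by comparing two sets of Stokes data and applying Liouville's theorem is the familiar mechanism behind Schlesinger transformations \cite{JM}. To our knowledge, Theorem~\ref{thm:main} and Proposition~\ref{prop:ladder} are new. We do not treat bounded intervals, where the Jacobi families live, nor potentials of Coulomb type.

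\section{Preliminaries}

\subsection{The spectral problem}

After affine changes of $x$ and $\lambda$ we may assume that
\[
V=x^d\bigl(1+O(1/x)\bigr),\qquad d\ge1,
\]
and that $V=x^2+O(1/x)$ if $d=2$. Either $I=(x_0,\infty)$, in which case we put $q=1$, or $I=\Rset$ and $d$ is even, in which case we put $q=2$. Fix $R$ such that the poles of $V$ lie in $|x|<R$, and set
\[
\rho=\frac12+\frac1d,\qquad s=\lambda^\rho,\qquad B=\int_0^1\sqrt{1-u^d}\,du .
\]
Weyl's law reads $n\sim qB\lambda_n^\rho/\pi$. For $d=2$ we have $B=\pi/4$, and more precisely
\begin{equation}\label{eq:weyl}
n=\frac{\lambda_n}{2}+O(1)\quad(q=2),\qquad
n=\frac{\lambda_n}{4}-\frac{x_0}{\pi}\sqrt{\lambda_n}+o(\sqrt{\lambda_n})\quad(q=1).
\end{equation}
The first formula follows from the min-max principle, because $V-x^2$ is bounded on $\Rset$. The second follows by decoupling at a point $c>\max(x_0,0)$. The interval $(x_0,c)$ contributes $(c-x_0)\sqrt\lambda/\pi+o(\sqrt\lambda)$ eigenvalues below $\lambda$, and $(c,\infty)$ contributes $\lambda/4-c\sqrt\lambda/\pi+O(1)$.

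For large $\lambda$, the roots of $\cP(\cdot,\lambda)$ are given by finitely many convergent Puiseux series. After shrinking $S$ we may therefore assume that one such series $N(\lambda)$ satisfies $N(\lambda_n)=n$ for all $n\in S$, and that all elements of $S$ are congruent to a fixed $n_0$ modulo $q$. By Weyl's law, the leading term of $N$ is $qBs/\pi$. Hence the function
\begin{equation}\label{eq:E}
E(\lambda)=\exp\bigl(2\pi i(N(\lambda)-n_0)/q\bigr),
\end{equation}
which is holomorphic on the universal cover of a punctured neighbourhood of $\lambda=\infty$, satisfies
\begin{equation}\label{eq:Eprop}
E(\lambda_n)=1\quad(n\in S),\qquad E=\exp\bigl(2iBs+O(|\lambda|^{\sigma})\bigr)\quad\text{for some }\sigma<\rho .
\end{equation}

On a half-line we need a non-trivial solution $\phi(x,\lambda)$ that satisfies the boundary condition at $x_0$, is entire in $\lambda$, and has Cauchy data of size $O(\exp C|\lambda|^{1/2})$. Such a solution exists whatever the singularity at $x_0$ (compare \cite{KST}). Indeed, fix $c\in I$. The Weyl function of $(x_0,c)$ at $c$ is a meromorphic Herglotz function whose zeros and poles grow like $n^2$. By Krein's theorem \cite[Ch.~VII]{Levin} it is a constant times the quotient of the two associated canonical products. These products, with that constant, serve as Cauchy data at $c$.

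\subsection{Slow functions}

We will say that a function, holomorphic in the part $|\lambda|>r$ of a closed sector, is \emph{slow} there if it is $O(\exp|\lambda|^\sigma)$ for some $\sigma<\rho$. We write $f\preceq e^{\Phi}$ if $fe^{-\Phi}$ is slow. For a solution $f(x,\lambda)$ of $\cH f=\lambda f$, this notation refers to both $f$ and $f'$ at a fixed $x$. By Gronwall's inequality, transport along a fixed path that avoids the poles of $V$ changes Cauchy data by a factor of at most $\exp(C|\lambda|^{1/2})$. Since $\rho>1/2$, the choice of $x$ is immaterial.

\begin{lem}\label{lem:carlson}
Let $f$ be slow in a sector whose opening in the variable $s$ exceeds $\pi$. Suppose that $f$ has distinct zeros $s_k\to\infty$ that approach an interior direction of the sector and satisfy $\sum1/|s_k|=\infty$. Then $f\equiv0$.
\end{lem}
\emph{Proof.} The sector contains a closed half-plane that has the given direction in its interior. Map it to $\Re z\ge0$ by a rigid motion. For $\sigma'<1$ close to $1$, the function $f\exp(-(1+z)^{\sigma'})$ is bounded there, and its zeros violate the Blaschke condition $\sum\Re z_k/(1+|z_k|^2)<\infty$. QED

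\subsection{Subdominant solutions}

Let $\theta_j=2\pi j/(d+2)$ for $j\in\Zset$, and let $\omega=e^{i\theta_1}$. In the variable $y=\omega^{-j}x$, the equation $\cH\psi=\lambda\psi$ becomes
\[
\psi_{yy}=Q\psi,\qquad Q=\omega^{2j}\bigl(V(\omega^jy)-\lambda\bigr)=y^d\bigl(1+O(1/y)\bigr)-\omega^{2j}\lambda .
\]
Expand $\sqrt Q$ in decreasing powers of $y$, and let $\Pi(y,\lambda)$ be the term-by-term primitive of the terms $y^\alpha$ with $\alpha\ge-1$. There is a unique solution $\psi_j(x,\lambda)$ with
\begin{equation}\label{eq:asx}
\psi_j\sim y^{-d/4}e^{-\Pi(y,\lambda)},\qquad y\to\infty,\quad|\arg y|<3\pi/(d+2).
\end{equation}
It is holomorphic on the universal cover of $|x|\ge R$, it is entire in $\lambda$, and \eqref{eq:asx} may be differentiated \cite{Sibuya,Olver}. Put $w_{jk}=\cW(\psi_j,\psi_k)=\psi_j\psi_k'-\psi_j'\psi_k$. These entire functions satisfy
\begin{equation}\label{eq:cramer}
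w_{jk}\psi_l=w_{lk}\psi_j+w_{jl}\psi_k .
\end{equation}
If $d\ne2$, the coefficient of $\log y$ in $\Pi$ does not involve $\lambda$, and \eqref{eq:asx} shows that $w_{j,j+1}$ is a non-zero constant.

We also regard $\psi_j$ as a solution on $I$, by continuation from the ray $\arg x=0$. The \emph{spectral determinant} $D(\lambda)$ is the Wronskian of $\psi_0$ with $\phi$ if $q=1$, and with the solution subdominant at $-\infty$ if $q=2$. It is entire, and its zeros are the $\lambda_n$.

For $\delta>0$ we define
\[
\Sigma_j=\{\lambda:|\arg(-\omega^{2j}\lambda)|\le\pi-\delta\},\qquad
\kappa_j=(-\omega^{2j}\lambda)^{1/2},\quad\Re\kappa_j>0 .
\]
A point $x$ with $|\arg x-\theta_j|<\pi$ is called \emph{admissible} for $\psi_j$ if the ray $x+\omega^j[0,\infty)$ does not meet the disc $|x|<R$.

\begin{lem}\label{lem:LG}
Given $\delta$, there is an $\eta>0$ such that the following hold as $\lambda\to\infty$ in $\Sigma_j$, uniformly for admissible $x=\omega^jy$ with $|x|\le\eta|\lambda|^{1/d}$. First,
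\begin{equation}\label{eq:logder}
\psi_j'/\psi_j=-\omega^{-j}\sqrt{y^d+\kappa_j^2}\;(1+o(1)).
\end{equation}
Next, if $d\ne2$, put $a=B/\sin\pi\rho$ and $\Phi_j=a\kappa_j^{2\rho}$. Then
\begin{equation}\label{eq:LGa}
\log|\psi_j|=\Re\Bigl(\Phi_j-\int_0^y\sqrt{u^d+\kappa_j^2}\,du\Bigr)+O(|\lambda|^{1/2}\log|\lambda|).
\end{equation}
Finally, if $d=2$ and $x$ is bounded, then
\begin{equation}\label{eq:LGb}
\psi_j=\gamma(\kappa_j)e^{-\kappa_jy}(1+o(1)),\qquad\gamma(\kappa)=\kappa^{-1/2}(4e/\kappa^2)^{\kappa^2/4}.
\end{equation}
\end{lem}
\emph{Proof.} Write $\kappa=\kappa_j$. On the ray $u=y+v$, $v\ge0$, we have
\[
|Q(u)-(v^d+\kappa^2)|\le C(\eta+o(1))(v^d+|\lambda|).
\]
For small $\eta$ it follows that $|\arg Q|\le\pi-\delta/2$ and $|Q|\ge c(|u|^d+|\lambda|)$ on the ray. Thus $\Re\int\sqrt Q$ is increasing along it, and $\int(|Q''||Q|^{-3/2}+|Q'|^2|Q|^{-5/2})\,dv\to0$. The Liouville--Green theorem \cite[Ch.~6]{Olver} gives \eqref{eq:logder} and
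\[
\psi_j=Q^{-1/4}\exp\Bigl(\lim_{Y\to+\infty}\Bigl[\int_y^Y\sqrt Q\,du-\Pi(Y,\lambda)\Bigr]\Bigr)(1+o(1)).
\]
We compare the limit with its value for $Q=u^d+\kappa^2$. Let $L$ be a large multiple of $|\lambda|^{1/d}$. For $|u|\le L$ the two square roots differ by $O(|u|^{d-1}|\lambda|^{-1/2})$. For $|u|\ge L$ we have $\sqrt Q=u^{d/2}F(1/u,\lambda/u^d)$ with $F$ holomorphic at the origin, and we may integrate term by term. The two limits therefore differ by $O(L^{d/2}\log L)=O(|\lambda|^{1/2}\log|\lambda|)$. For $d=2$, the normalization $V=x^2+O(1/x)$ improves this to $O(|\lambda|^{-1/2}\log|\lambda|)$.

For $Q=u^d+\kappa^2$ and $y=0$ the limit is elementary. If $d\ne2$ it equals
\[
-\frac{\Gamma(1+1/d)\Gamma(-\rho)}{2\sqrt\pi}\,\kappa^{2\rho}=a\kappa^{2\rho},
\]
and if $d=2$ it equals $\frac14\kappa^2\log(4e/\kappa^2)$. QED

\section{Potentials of non-quadratic growth}

Throughout this section $d\ne2$. We would like to split $\psi_0$ into two travelling waves and apply Lemma~\ref{lem:carlson}. The obvious waves $\psi_{\pm1}$ are simultaneously controlled only for $|\arg s|<2\pi/d$, which is too narrow when $d\ge4$. We therefore replace $\psi_{-1}$ by
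\[
\psi_b,\qquad b=-\lceil d/2\rceil,\qquad-\pi<\theta_b<0,
\]
and use a sector that is not symmetric about the real axis.

\begin{lem}\label{lem:waves}
There are solutions $F_0,F_1$, entire in $\lambda$, and an entire function $K\not\equiv0$, such that $K\psi_0=F_0+F_1$ and, for all sufficiently small $\epsilon>0$,
\[
F_k\preceq e^{\Phi_b-2ikBs}\qquad\text{in the sector}\quad-\epsilon\le\arg s\le\pi-\epsilon/2 .
\]
\end{lem}
\emph{Proof.} Lemma~\ref{lem:LG} gives $\psi_j\preceq e^{\Phi_j}$ in the closed subsectors of the following ranges of $\arg s$:
\[
\psi_0:\ (0,\pi+\tfrac{2\pi}d),\qquad\psi_1:\ (-\tfrac{2\pi}d,\pi),\qquad\psi_{-1}:\ (-\pi,\tfrac{2\pi}d),\qquad\psi_b:\ (-\tfrac\pi d,\pi).
\]
In these ranges $\Phi_0=ae^{-i\pi\rho}s$, $\Phi_1=-ae^{i\pi\rho}s$ and $\Phi_{-1}=-ae^{-i\pi\rho}s$. We use these formulas for all $s$, so that
\begin{equation}\label{eq:Phis}
\Phi_0=-\Phi_{-1},\qquad\Phi_0+\Phi_1=-2iBs .
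\end{equation}
In view of \eqref{eq:cramer} we take
\[
K=w_{1b},\qquad F_0=-w_{01}\psi_b,\qquad F_1=w_{0b}\psi_1 .
\]

Let $\lambda$ lie in a thin sector around the positive axis. At bounded admissible points, \eqref{eq:logder} gives $\psi_1'/\psi_1\sim i\sqrt\lambda$, and $\psi_j'/\psi_j\sim-i\sqrt\lambda$ for $j=-1,b$. For either of these $j$ we have $\theta_1-\theta_j\le4\pi/3$, so the point $2Re^{i(\theta_1+\theta_j)/2}$ is admissible for both $\psi_1$ and $\psi_j$. Evaluating the Wronskian there, we find
\begin{equation}\label{eq:opp}
\log|w_{1j}|=\Re(\Phi_1+\Phi_j)+O(|\lambda|^{1/2}\log|\lambda|),\qquad j=-1,b .
\end{equation}
In particular $K\not\equiv0$.

On the other hand, the point $x=-i\eta|\lambda|^{1/d}$ is admissible for both $\psi_{-1}$ and $\psi_b$. At this point the integral in \eqref{eq:LGa} equals $\eta|\lambda|^{1/d}\sqrt\lambda\,(1+O(\eta^d))$ for each of them. Fixing a small $\eta$, we obtain a $c>0$ such that
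\begin{equation}\label{eq:same}
\log|w_{-1,b}|\le\Re(\Phi_{-1}+\Phi_b)-c|s|
\end{equation}
for large $\lambda$ in the thin sector.

By \eqref{eq:Phis}, it remains to prove that $w_{0b}\preceq e^{\Phi_0+\Phi_b}$. For $\epsilon\le\arg s\le\pi-\epsilon/2$ this is immediate. For $|\arg s|\le\epsilon$ we use the identity
\[
w_{0b}=\frac{w_{0,-1}\,w_{1b}}{w_{1,-1}}-\frac{w_{01}\,w_{-1,b}}{w_{1,-1}},
\]
which follows from \eqref{eq:cramer} and in which $w_{0,-1}$ and $w_{01}$ are constants. By \eqref{eq:opp}, the first term is $\preceq e^{\Phi_b-\Phi_{-1}}=e^{\Phi_0+\Phi_b}$. By \eqref{eq:opp} and \eqref{eq:same}, the second obeys the same bound with an extra factor $\exp(-2B\Im s-c|s|)$. This factor is at most $1$ once $2B\sin\epsilon\le c$. QED

\begin{prop}\label{prop:d2}
Condition \eqref{eq:hyp} cannot hold when $d\neq2$.
\end{prop}
\emph{Proof.} If $q=1$, take the Wronskian of $K\psi_0=F_0+F_1$ with $\phi$. If $q=2$, apply Lemma~\ref{lem:waves} to $V(-x)$ as well, and take the Wronskian of the two decompositions along the real line. In both cases we obtain entire functions $K_*\not\equiv0$ and $A_0,\dots,A_q$ such that
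\[
K_*D=\sum_{k=0}^qA_k,\qquad A_k\preceq e^{q\Phi_b-2ikBs}
\]
in the sector of Lemma~\ref{lem:waves}. Since $D\not\equiv0$, the $A_k$ do not all vanish identically.

By \eqref{eq:Eprop}, the function $e^{-q\Phi_b}\sum A_kE^k$ is slow in that sector and vanishes at $\lambda_n$ for $n\in S$. The opening of the sector exceeds $\pi$, and $\lambda_n^\rho$ is asymptotic to a multiple of $n$. Lemma~\ref{lem:carlson} gives
\[
\sum_{k=0}^qA_k(\lambda)E(\lambda)^k\equiv0 .
\]
The coefficients are entire, so the same equation holds for each continuation $E(e^{2\pi il}\lambda)$. It has at most $q$ roots. Hence $E(e^{2\pi il}\lambda)\equiv E(\lambda)$ for some $l$ with $1\le l\le q$, and \eqref{eq:Eprop} forces $l\rho\in\Zset$. If $l=1$ this means $d=2$. If $l=2$, then $d$ is even and $2/d\in\Zset$, so again $d=2$. QED

\section{The Darboux transformation}

From now on $V=x^2+O(1/x)$, so that $\rho=1$, $s=\lambda$ and $\omega=i$. We take $\delta=\pi/4$. The sector $\Sigma_j$ depends only on the parity of $j$, and we fix the branches
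\[
\Sigma_0:\ \pi/4\le\arg\lambda\le7\pi/4,\qquad\qquad\Sigma_1:\ |\arg\lambda|\le3\pi/4 .
\]
This section uses only the behaviour of $V$ in $|x|\ge R$.

\subsection{Stokes multipliers}

Put
\[
t=e^{i\pi\lambda/4},\qquad T=t^2,\qquad t_j=t^{(-1)^j}.
\]
Here \eqref{eq:asx} reads $\psi_j\sim y^{((-1)^j\lambda-1)/2}e^{-y^2/2}$, which gives $w_{j,j+1}=2i^{-j}e^{i\pi/4}t_j$. We now multiply $\psi_j$ by the constant $e^{i\pi(j-1)/4}/\sqrt2$, and keep the same notation. With this normalization,
\begin{equation}\label{eq:norm}
w_{j,j+1}=t_j,\qquad\psi_{j+4}(e^{2\pi i}x)=-\psi_j(x).
\end{equation}
The \emph{Stokes multipliers} are the entire functions $C_j=w_{j-1,j+1}$. They satisfy $C_{j+4}=C_j$ and, by \eqref{eq:cramer},
\begin{equation}\label{eq:stokes}
C_j\psi_j=t_j\psi_{j-1}+t_j^{-1}\psi_{j+1}.
\end{equation}
The point $Re^{i\theta_j}$ is admissible for $\psi_{j\pm1}$, so Lemma~\ref{lem:LG} gives
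\begin{equation}\label{eq:Cas}
C_j=\kappa_{j+1}\,\gamma(\kappa_{j+1})^2\,(1+o(1))\qquad\text{in }\Sigma_{j+1}.
\end{equation}
The right-hand side does not depend on $V$. Taking the Wronskian of the relations \eqref{eq:stokes} with indices $j-1$ and $j+1$, we obtain
\begin{equation}\label{eq:three}
C_{j-1}C_jC_{j+1}=t_j^{-2}C_{j-1}+t_j^2C_{j+1}+Z_j,\qquad Z_j=w_{j-2,j+2}.
\end{equation}
Since $\psi_{j\pm2}/\gamma(\kappa_j)$ is slow in $\Sigma_j$, so are the quotients $Z_j/C_{j\pm1}$.

We will also use the following consequence of Lemma~\ref{lem:carlson}.
\begin{quote}
$(\ast)$ If $\sum f_kT^k\equiv0$ is a finite sum whose coefficients are slow in $\Sigma_1$, then every $f_k$ vanishes identically.
\end{quote}
Indeed, for each $c$ with $|c|=1$, the slow function $\sum f_kc^k$ vanishes on the arithmetic progression of positive $\lambda$ where $T=c$. It is therefore identically zero.

\begin{prop}\label{prop:ladder}
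Let $\tau(\lambda)$ be a convergent Puiseux series at $\lambda=\infty$ with a finite non-zero limit. Suppose that there are distinct points $\mu_k\to\infty$, with $\arg\mu_k\to\pi$ and $\sum1/|\mu_k|=\infty$, at which $T=\tau$ and $C_0=0$. Then $\tau$ is constant, and
\begin{equation}\label{eq:rigid}
C_0=C_2,\qquad C_1=C_3,\qquad C_0C_1=T+T^{-1}-\tau-\tau^{-1}.
\end{equation}
The same conclusion holds if $C_2$ vanishes at the $\mu_k$ in place of $C_0$.
\end{prop}
\emph{Proof.} The last sentence follows from the others by shifting all indices by $2$.

By \eqref{eq:three} with $j=0$, the function $(\tau^{-1}C_3+\tau C_1+Z_0)/C_1$ vanishes at the $\mu_k$. It is slow in $\Sigma_0$, so it vanishes identically. Eliminating $Z_0$ from \eqref{eq:three} gives
\begin{equation}\label{eq:factor}
C_3C_0C_1=(T-\tau)\Bigl(C_1-\frac{C_3}{\tau T}\Bigr).
\end{equation}
This identity persists when we continue through the upper half-plane into $\Sigma_1$. In that sector the functions
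\[
\Lambda=C_0/C_2,\qquad z_1=Z_1/C_2,\qquad z_3=Z_3/C_2
\]
are slow, and $\Lambda\to1$. The cases $j=1$ and $j=3$ of \eqref{eq:three} read
\[
p_1:=TC_0C_1=\Lambda T^2+z_1T+1,\qquad p_3:=TC_0C_3=T^2+z_3T+\Lambda .
\]
Multiplying \eqref{eq:factor} by $T^2C_0$, we get $p_1p_3=(T-\tau)(Tp_1-p_3/\tau)$. Equivalently,
\[
\Bigl(p_1+\frac{T-\tau}{\tau}\Bigr)\bigl(p_3-T(T-\tau)\bigr)=-\frac{T(T-\tau)^2}{\tau}.
\]
After substituting for $p_1,p_3$ and cancelling $T$, this becomes
\[
\bigl(\Lambda T+z_1+\tau^{-1}\bigr)\bigl((z_3+\tau)T+\Lambda\bigr)=-\tau^{-1}T^2+2T-\tau .
\]
By $(\ast)$ we may compare the coefficients of the powers of $T$:
\[
\Lambda(z_3+\tau)=-\tau^{-1},\qquad\Lambda(z_1+\tau^{-1})=-\tau,\qquad\Lambda^2+(z_1+\tau^{-1})(z_3+\tau)=2 .
\]
Hence $\Lambda^2+\Lambda^{-2}=2$. Since $\Lambda\to1$, we conclude that $\Lambda=1$ and $z_1=z_3=-\tau-\tau^{-1}$. This proves \eqref{eq:rigid}. Finally, $\tau+\tau^{-1}=T+T^{-1}-C_0C_1$ extends to an entire function that is bounded at infinity. So it is constant, and therefore so is $\tau$. QED

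\subsection{The intertwining operator}

Suppose that \eqref{eq:rigid} holds with a constant $\tau$ of modulus one. Choose $\nu\in[0,2)$ so that
\begin{equation}\label{eq:nu}
\tau=e^{i\pi(2\nu+1)/2},
\end{equation}
and mark the objects attached to the operator $\cH_0$ of \eqref{eq:H0} with a superscript $0$. This operator has the quasi-rational eigenfunctions
\begin{equation}\label{eq:seeds}
x^\mu e^{\mp x^2/2}L_k^{(\mu-1/2)}(\pm x^2),\qquad\lambda=\pm(4k+2\mu+1),\qquad\mu\in\{\nu,1-\nu\},\quad k\ge0 .
\end{equation}
They are the four families of factorization functions of \cite[Section~4]{GKM10}, written in the Schr\"odinger gauge. Those with the lower sign and $\mu=1-\nu$ are subdominant in both directions $\arg x=\pm\pi/2$, and their eigenvalues satisfy $T=\tau$. Thus $C_0^0$ vanishes at these eigenvalues. By Proposition~\ref{prop:ladder}, the multipliers $C_j^0$ satisfy \eqref{eq:rigid} with the same $\tau$.

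It follows that
\[
C_0/C_0^0=C_1^0/C_1 .
\]
By \eqref{eq:Cas}, the left-hand side tends to $1$ in $\Sigma_1$ and the right-hand side tends to $1$ in $\Sigma_0$. These sectors cover all directions, so this meromorphic function is rational. Write it as $g_0/g_1$, where $g_0,g_1$ are coprime monic polynomials of the same degree $m$, and put $g_{j+2}=g_j$. Then
\begin{equation}\label{eq:g}
g_jC_j^0=g_{j+1}C_j\qquad\text{for all }j .
\end{equation}

\begin{prop}\label{prop:G}
There is a differential operator $G$ of order $2m$, with rational coefficients and commuting with $x\mapsto-x$, such that
\[
\cH G=G\cH_0,\qquad G\psi_j^0=g_j\psi_j .
\]
Its kernel $\cK$ is spanned by the functions $\partial_\lambda^k\psi_j^0(x,\zeta)$, where $j\in\{0,1\}$, $\zeta$ is a zero of $g_j$, and $k$ is less than the multiplicity of $\zeta$. The potential is even, and
\begin{equation}\label{eq:crum}
V=V_0-2\bigl(\log\cW(\cK)\bigr)'',
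\end{equation}
where $\cW(\cK)$ is the Wronskian of a basis. If $\nu\notin\{1/2,3/2\}$, then $\cK$ has a basis taken from \eqref{eq:seeds}. In the two remaining cases the zeros of $g_0g_1$ are at most double.
\end{prop}
\emph{Proof.} By \eqref{eq:stokes} and \eqref{eq:g}, for every $\lambda$ the assignment $\psi_j^0\mapsto g_j\psi_j$, $j\in\Zset$, extends to a linear map between the two solution spaces. This map has the form $f\mapsto\alpha f+\beta f'$, where for any $j,k$ with $w^0_{jk}\ne0$,
\begin{equation}\label{eq:ab}
\alpha=\frac{g_j\psi_j(\psi_k^0)'-g_k\psi_k(\psi_j^0)'}{w^0_{jk}},\qquad
\beta=\frac{g_k\psi_k\psi_j^0-g_j\psi_j\psi_k^0}{w^0_{jk}} .
\end{equation}
We use three choices of the pair $(j,k)$.

First take $k=j+1$, so that the denominator is $t_j$. Then $\alpha$ and $\beta$ are entire in $\lambda$, and by \eqref{eq:asx} they grow at most like a power of $x$ in $\theta_j\le\arg x\le\theta_{j+1}$. By \eqref{eq:norm} they are single-valued in $|x|>R$. Hence they are meromorphic at $x=\infty$.

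Next take $(j,k)=(-1,1)$ and $x\in[R,2R]$. The factors $\gamma$ and the exponentials in \eqref{eq:LGb} cancel, and so $\alpha,\beta=O(|\lambda|^m)$ in $\Sigma_1$. Finally, the choice $(j,k)=(0,2)$ shows that $\alpha$ and $\beta$ are slow in $\Sigma_0$. The complement of $\Sigma_1$ is a sector of opening $\pi/2$ inside $\Sigma_0$. By the theorems of Phragm\'en--Lindel\"of and Liouville, $\alpha$ and $\beta$ are polynomials in $\lambda$ of degree at most $m$.

Write $\alpha=\sum\alpha_k(x)\lambda^k$ and $\beta=\sum\beta_k(x)\lambda^k$, and set
\[
G=\sum_k(\alpha_k+\beta_k\partial_x)\,\cH_0^k .
\]
The coefficients of $G$ are meromorphic at infinity, and $G\psi_j^0=g_j\psi_j$. The operator $\cH G-G\cH_0$ annihilates all eigenfunctions of $\cH_0$, so it is zero. In particular, the leading coefficient of $G$ is constant.

Let $\lambda\to-\infty$ with $x=R$. Then $\psi_0/\psi_0^0\to1$, and the $k$-th derivative of $\psi_0^0$ is asymptotic to $(-\kappa_0)^k\psi_0^0$. Since $G\psi_0^0=g_0\psi_0$, the order of $G$ is $2m$. Differentiating $G\psi_j^0=g_j\psi_j$ in $\lambda$ shows that the $2m$ functions in the statement lie in $\ker G$. They form Jordan chains of $\cH_0$ with distinct eigenvalues, so they are a basis. Thus
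\[
Gf=\pm\,\cW(\cK,f)/\cW(\cK),
\]
and comparing the terms of order $2m$ in $\cH G=G\cH_0$ gives \eqref{eq:crum}.

The elements of $\cK$ are holomorphic on the universal cover of $\Cset\setminus\{0\}$. The coefficients of $G$ are therefore meromorphic on that cover, and they are single-valued because they are so near infinity. Near $x=0$ they are quotients of finite sums of terms $x^\mu(\log x)^kh(x)$, with $\mu$ real and $h$ holomorphic. They thus grow at most like a power of $1/|x|$, and hence they are rational.

Since $V_0$ is even, the half-turn $f(x)\mapsto f(e^{-i\pi}x)$ takes $\psi_j^0$ to a constant multiple of $\psi_{j+2}^0$. By \eqref{eq:g} and coprimality, $g_j$ divides $C^0_{j+1}$. Then \eqref{eq:stokes} shows that
\[
\psi_{j+2}^0\equiv-t_j^{-2}\psi_j^0\pmod{g_j}.
\]
So $\cK$ is invariant under the half-turn. Consequently $G$ commutes with $x\mapsto-x$, and $V$ is even.

The same congruence shows that $\psi_0^0(x,\zeta)$ is an eigenvector of the half-turn when $g_0(\zeta)=0$. It therefore equals $x^\mu e^{-x^2/2}h(x^2)$ with $\mu\in\{\nu,1-\nu\}$ and $h$ entire. By \eqref{eq:asx} in $|\arg x|\le\pi/2$, the function $h$ is a polynomial, and it solves Laguerre's equation. The zeros of $g_1$ are treated in the same way. Finally, $g_0g_1$ divides $T+T^{-1}-\tau-\tau^{-1}$. The zeros of this function are simple unless $\tau=\pm1$, that is, unless $\nu\in\{1/2,3/2\}$, and in that case they are double. QED

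\medskip
Two second-order operators with rational coefficients that are intertwined by a non-zero operator with rational coefficients are either gauge-equivalent or joined by a finite chain of first-order rational Darboux transformations \cite[Section~3]{GGM19}. Proposition~\ref{prop:G} therefore supplies the chain required in Theorem~\ref{thm:main}.

\section{Laguerre and Hermite polynomials}

We now complete the proof of Theorem~\ref{thm:main}. By Proposition~\ref{prop:d2} we have $d=2$. With $E$ as in \eqref{eq:E}, put
\[
\tau=T/E=e^{-2\pi i\Delta},\qquad\Delta(\lambda)=\frac{N(\lambda)-n_0}{q}-\frac\lambda4 .
\]
The Puiseux series $\Delta$ is $o(\lambda)$, so $\tau$ is slow in every sector. Moreover,
\begin{equation}\label{eq:Ttau}
T=\tau\qquad\text{at }\lambda=\lambda_n,\quad n\in S .
\end{equation}
In each of the two cases we will show that $\Delta$ is bounded. Once this is known, Rouch\'e's theorem gives a solution of $\lambda/4+\Delta(\lambda)=-k$ near the negative axis for each large integer $k$. We obtain points
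\begin{equation}\label{eq:muk}
\mu_k=-4k+O(1),\qquad T(\mu_k)=\tau(\mu_k),\qquad D(\mu_k)\ne0 .
\end{equation}
The last condition holds because the spectrum is real and bounded below.

\subsection{The half-line}

Let $J_{\pm1}=\cW(\phi,\psi_{\pm1})$, and normalize $D=\cW(\phi,\psi_0)$. By \eqref{eq:stokes},
\[
tC_0D=TJ_{-1}+J_1 .
\]
The function $(\tau J_{-1}+J_1)/\gamma(\kappa_1)$ is slow in $\Sigma_1$, and by \eqref{eq:Ttau} it vanishes at $\lambda_n$ for $n\in S$. Lemma~\ref{lem:carlson} gives
\begin{equation}\label{eq:half}
J_1=-\tau J_{-1},\qquad tC_0D=(T-\tau)J_{-1}.
\end{equation}
In particular $J_{-1}\not\equiv0$, and $\tau=-J_1/J_{-1}$ is single-valued near infinity. Hence $\Delta$ contains only integer powers of $\lambda$. Being $o(\lambda)$, it is bounded. Comparison with \eqref{eq:weyl} shows that $x_0=0$.

By \eqref{eq:muk} and \eqref{eq:half}, we have $C_0(\mu_k)=0$. Proposition~\ref{prop:ladder} now shows that $\tau$ is constant, and $|\tau|=1$ by \eqref{eq:Ttau}. Thus Proposition~\ref{prop:G} applies.

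For large positive $\lambda$ we have $C_0\ne0$ by \eqref{eq:Cas}. Also $J_{-1}\ne0$ there. Otherwise $J_1=0$ as well, and $\phi$ would be proportional to both of the independent solutions $\psi_{\pm1}$. By \eqref{eq:half} and \eqref{eq:nu}, the large eigenvalues are therefore exactly the large numbers of the form $4k+2\nu+1$. The corresponding eigenfunction $\psi_0$ is proportional to
\[
G\bigl[x^\nu e^{-x^2/2}L_k^{(\nu-1/2)}(x^2)\bigr]=x^\nu e^{-x^2/2}\,\frac{y(x^2)}{\xi(x^2)} .
\]
Here $y$ and $\xi$ are polynomials and $\xi$ does not depend on $k$, because $G$ has rational coefficients and commutes with $x\mapsto-x$. By \eqref{eq:asx}, $\deg y=k+\deg\xi$.

These polynomials are eigenfunctions of the operator obtained from $\cH$ by the gauge factor $x^\nu e^{-x^2/2}/\xi(x^2)$ and the change of variable $z=x^2$. That operator has polynomial eigenfunctions of all large degrees and is a Darboux transform of the Laguerre operator. It is thus an exceptional Laguerre operator in the sense of \cite{GGM19}. This proves the theorem for $q=1$.

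\subsection{The line}

Here $\Delta$ is bounded by \eqref{eq:weyl}. For $j=1,2,3$, let $\chi_j$ denote $\psi_j$ taken on the ray $\arg x=\pi$ and continued along the real line. Normalize $D=\cW(\psi_0,\chi_2)$. By \eqref{eq:stokes},
\[
C_0C_2D=\cW\bigl(t\psi_{-1}+t^{-1}\psi_1,\;t\chi_1+t^{-1}\chi_3\bigr)=A_1T+A_0+A_{-1}T^{-1},
\]
where the $A_k$ are entire and the $A_k/\gamma(\kappa_1)^2$ are slow in $\Sigma_1$. By \eqref{eq:Ttau} and Lemma~\ref{lem:carlson},
\[
A_1\tau+A_0+A_{-1}\tau^{-1}\equiv0 .
\]
Continuing this identity to $\Sigma_0$, we see that $C_0C_2D$ vanishes at the points \eqref{eq:muk}. Hence one of $C_0,C_2$ vanishes on a subsequence of the $\mu_k$ with $\sum1/|\mu_k|=\infty$. Propositions~\ref{prop:ladder} and~\ref{prop:G} apply as before.

It remains to identify $\nu$. If $g_0(\lambda)g_1(\lambda)\ne0$, then $G$ maps the solutions of $\cH_0f=\lambda f$ bijectively onto those of $\cH f=\lambda f$. The latter are holomorphic at $x=0$, since $V$ has no real poles. The former include a Frobenius solution with exponent $\nu$ or $1-\nu$. As $G$ has rational coefficients, $\nu$ must be an integer. So $\nu\in\{0,1\}$ and $V_0=x^2$.

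All solutions of $\cH f=\lambda f$ are then meromorphic in $\Cset$. This holds for all but finitely many $\lambda$ by the above, and for the remaining ones by continuity of the local monodromy. Oblomkov's theorem, recalled in Section~1, gives \eqref{eq:hermite}. This completes the proof of Theorem~\ref{thm:main}. QED

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:osc}.} A rational potential whose spectrum is discrete and bounded below tends to $+\infty$ at both ends, so Theorem~\ref{thm:main} applies. By the Krein--Adler theorem \cite{Krein,Adler}, the spectrum of a non-singular potential \eqref{eq:hermite} is a translate of
\[
\{2n+1:\ n\ge0,\ n\notin\{k_1,\dots,k_r\}\}.
\]
The spacing $2$ of the given spectrum shows that no rescaling of $x$ is involved. The absence of gaps forces $\{k_1,\dots,k_r\}=\{0,\dots,r-1\}$. The Wronskian in \eqref{eq:hermite} is then constant, and the lowest eigenvalue fixes the additive constant. QED

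\begin{thebibliography}{99}
\bibitem{Adler} Adler V E 1994 A modification of Crum's method \emph{Theor. Math. Phys.} \textbf{101} 1381
\bibitem{CV} Chalykh O A and Veselov A P 2005 A remark on rational isochronous potentials \emph{J. Nonlinear Math. Phys.} \textbf{12} suppl.~1, 179
\bibitem{Combot} Combot T 2018 Integrability of the one dimensional Schr\"odinger equation \emph{J. Math. Phys.} \textbf{59} 022105
\bibitem{DT} Dorey P and Tateo R 1999 Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations \emph{J. Phys. A} \textbf{32} L419
\bibitem{DEK} Dubov S Yu, Eleonskii V M and Kulagin N E 1994 Equidistant spectra of anharmonic oscillators \emph{Chaos} \textbf{4} 47
\bibitem{DG} Duistermaat J J and Gr\"unbaum F A 1986 Differential equations in the spectral parameter \emph{Commun. Math. Phys.} \textbf{103} 177
\bibitem{GGM19} Garc\'ia-Ferrero M A, G\'omez-Ullate D and Milson R 2019 A Bochner type characterization theorem for exceptional orthogonal polynomials \emph{J. Math. Anal. Appl.} \textbf{472} 584 (arXiv:1603.04358)
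\bibitem{GGM14} G\'omez-Ullate D, Grandati Y and Milson R 2014 Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials \emph{J. Phys. A} \textbf{47} 015203
\bibitem{GKM09} G\'omez-Ullate D, Kamran N and Milson R 2009 An extended class of orthogonal polynomials defined by a Sturm--Liouville problem \emph{J. Math. Anal. Appl.} \textbf{359} 352
\bibitem{GKM10} G\'omez-Ullate D, Kamran N and Milson R 2010 Exceptional orthogonal polynomials and the Darboux transformation \emph{J. Phys. A} \textbf{43} 434016
\bibitem{JM} Jimbo M and Miwa T 1981 Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II \emph{Physica D} \textbf{2} 407
\bibitem{KST} Kostenko A, Sakhnovich A and Teschl G 2012 Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials \emph{Int. Math. Res. Not.} \textbf{2012} 1699
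\bibitem{Krein} Krein M G 1957 On a continual analogue of a Christoffel formula from the theory of orthogonal polynomials \emph{Dokl. Akad. Nauk SSSR} \textbf{113} 970
\bibitem{Levin} Levin B Ya 1980 \emph{Distribution of Zeros of Entire Functions} revised edn (Providence, RI: American Mathematical Society)
\bibitem{MT} McKean H P and Trubowitz E 1982 The spectral class of the quantum-mechanical harmonic oscillator \emph{Commun. Math. Phys.} \textbf{82} 471
\bibitem{Oblomkov} Oblomkov A A 1999 Monodromy-free Schr\"odinger operators with quadratically increasing potentials \emph{Theor. Math. Phys.} \textbf{121} 1574
\bibitem{OS09} Odake S and Sasaki R 2009 Infinitely many shape invariant potentials and new orthogonal polynomials \emph{Phys. Lett. B} \textbf{679} 414
\bibitem{OS11} Odake S and Sasaki R 2011 Exactly solvable quantum mechanics and infinite families of multi-indexed orthogonal polynomials \emph{Phys. Lett. B} \textbf{702} 164
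\bibitem{Olver} Olver F W J 1974 \emph{Asymptotics and Special Functions} (New York: Academic)
\bibitem{Quesne} Quesne C 2008 Exceptional orthogonal polynomials, exactly solvable potentials and supersymmetry \emph{J. Phys. A} \textbf{41} 392001
\bibitem{Sibuya} Sibuya Y 1975 \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (Amsterdam: North-Holland)
\bibitem{VS} Veselov A P and Shabat A B 1993 Dressing chains and the spectral theory of the Schr\"odinger operator \emph{Funct. Anal. Appl.} \textbf{27} 81
\bibitem{Voros} Voros A 1983 The return of the quartic oscillator: the complex WKB method \emph{Ann. Inst. H. Poincar\'e A} \textbf{39} 211
\end{thebibliography}

\end{document}
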